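\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\mes}{mes}
\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\widehat{\mathbb R}}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\EE}{\mathcal E}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{defin}{Definition}
\newtheorem*{exam}{Example}

\begin{document}
\title{Non-Concentration of the Renormalized Disorder in the Hierarchical Anderson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the operator $D^\alpha$ on a non-Archimedean local field, and more general hierarchical Laplacians, perturbed by a random potential. Solving the eigenvalue equation ball by ball produces a sequence of renormalized single-site densities. Von Soosten and Warzel conjectured that these densities do not concentrate, whatever the spectral dimension. We prove that they stay bounded and converge to a Cauchy density at all energies in an open dense subset of the spectrum. This subset is the whole line for Gaussian disorder. For uniform disorder it omits only the band edges, where the conjecture can fail. The proof rests on the Schwarz lemma, applied to the renormalization map.
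\end{abstract}

\section{Introduction}

On a non-Archimedean local field, the role of the Laplacian is played by the fractional differentiation operator $D^\alpha$, $\alpha>0$; see \cite{VVZ}. On functions that are constant on unit balls, $I-D^\alpha$ is Dyson's hierarchical Laplacian $L$ of spectral dimension $2/\alpha$ \cite{D,BGM}. The operator $H=L+V$, where the values of $V$ are independent and have a common density $\varrho$, is the hierarchical Anderson model, which goes back to Bovier \cite{B}.

The spectrum of $H$ is pure point. This was proved by Molchanov \cite{M} for Cauchy disorder, by Kritchevski \cite{Kr1} in low dimensions, and by von Soosten and Warzel \cite{SW1} in all dimensions. Pure point spectrum does not exclude an isolated energy near which the eigenfunctions spread out. Such an energy was suggested for weak disorder in \cite{B}, in dimensions above four, and on numerical grounds in \cite{MLPS}, in dimensions above two.

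The question depends on the renormalization map $T_p$, which sends a density $\mu$ to the density of
\begin{equation}\label{T}
p+\Big(\frac1q\sum_{i=1}^q\frac1{\xi_i}\Big)^{-1},
\end{equation}
where $\xi_1,\dots,\xi_q$ are independent with density $\mu$. Let $p_1,p_2,\dots$ be the coupling constants of $L$, and put $\varrho_{r,E}=T_{p_r}\cdots T_{p_1}\varrho(\cdot+E)$. The setting of \cite{SW1} is $q=2$, $|p_r|\le C2^{-\alpha r}$, and
\begin{equation}\label{tail}
\varrho(v)\le \frac{C}{1+v^2}.
\end{equation}
It is shown there that dynamical localization and Poisson statistics on an interval $I$ follow from the non-concentration bound
\begin{equation}\label{conj}
\sup_{E\in I}\|\varrho_{r,E}\|_\infty=O\big(2^{(\alpha-\varepsilon)r}\big)\quad\text{for some }\varepsilon>0.
\end{equation}
The bound is verified in \cite{SW1} in three cases: $\alpha>1$; Gaussian $\varrho$ with $\alpha>1/2$; and $\varrho$ with a Cauchy component. The authors conjectured that it holds in general for energies in the spectrum, and they posed this as an open problem in \cite{SW2}. In particular, their results leave open a transition at spectral dimension four for Gaussian disorder.

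We settle this conjecture. For every density satisfying \eqref{tail} and every summable sequence of nonzero couplings, we show that the left side of \eqref{conj} is \emph{bounded} in $r$, and that the ratio of $\varrho_{r,E}$ to a certain Cauchy density tends to 1 uniformly (Theorem \ref{main}). This holds on compact subsets of an open set $\EE$ whose closure is the spectrum. If $\varrho$ is positive, then $\EE=\R$. If $\varrho$ is uniform, then $\EE$ misses only finitely many band edges (Theorem \ref{spec}). An example shows that \eqref{conj} can fail at an edge. The density of states is continuous and positive on $\EE$ (Theorem \ref{dos}). Together with \cite{SW1}, this gives dynamical localization, and Poisson statistics at \emph{every} point of $\EE$, in all spectral dimensions.

Kochubei observed in \cite{K} that subtracting the value at the origin turns the inverse of $D^\alpha$ into an operator of Volterra type. An equation with $D^\alpha$ can therefore be solved successively on growing balls. For a random, non-radial coefficient, one step of a similar procedure is the map \eqref{T}, which was obtained by other means in \cite{MG,MLPS,SW1}. A step consists only of an arithmetic mean and real fractional linear maps. Both operations are holomorphic for a suitable complex structure on the set of probability laws. The Schwarz lemma then keeps an orbit at a bounded distance from an orbit of Cauchy laws, and the latter is explicit.

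Several ingredients are classical. The solvability of Cauchy disorder is due to Lloyd \cite{L}. That averaged Green functions involve the characteristic function of the disorder only on a half-line is familiar from the supersymmetric method \cite{CK}, which was used in \cite{AK} to treat small perturbations of the Cauchy law. The use of the Schwarz lemma to control iterates in infinite dimensions goes back to Earle and Hamilton \cite{EH}. What is new here is the resulting comparison principle for $T_p$ (Lemma \ref{schwarz}), which needs no small parameter.

\section{Preliminaries}

{\bf 2.1. Hierarchical operators.} Let $K$ be a non-Archimedean local field with ring of integers $O$ and a residue field of $q$ elements. We work on the countable group $\mathbb X=K/O$. A ball of rank $r\ge0$ is the image in $\mathbb X$ of a ball of radius $q^r$. It has $q^r$ points, and for $r\ge1$ it is the union of $q$ balls of rank $r-1$, called its children. The ball of rank $r$ containing $0$ is denoted by $B_r$. Only this tree structure is used, so $q$ may be any integer $\ge2$.

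Let $\Pi_r$ be the operator of averaging over the balls of rank $r$. On $\ell^2(\mathbb X)$ we consider
$$
H=L+V,\qquad L=\sum_{r\ge1}p_r\Pi_r,\qquad p_r\in\R\setminus\{0\},\quad \sum_{r\ge1}|p_r|<\infty .
$$
The $V(x)$ are independent, with a common density $\varrho$ satisfying \eqref{tail}. Put $\lambda_0=0$ and $\lambda_r=p_1+\dots+p_r$. Since $L=\sum_{r\ge0}\lambda_r(\Pi_r-\Pi_{r+1})$, the spectrum $\sigma(L)$ is the closure of $\{\lambda_r\}$. The operator $\Pi_r$ is the Fourier multiplier by the indicator of $\{|\xi|_K\le q^{-r}\}$. Hence $L=I-D^\alpha$ when $p_r=(q^\alpha-1)q^{-\alpha r}$.

For a ball $B$ of rank $r$, let $H_B=V+\sum_{j=1}^rp_j\Pi_j$, acting on functions on $B$. The direct sum of the $H_B$ over all balls of rank $r$ differs from $H$ by at most $\sum_{j>r}|p_j|$ in norm. The density of states measure $\nu$ is the expectation of the spectral measure of $H$ at the vector $\delta_0$.

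\bigskip
{\bf 2.2. Cauchy laws and the self-energy.} We write $\C_\pm$ for the upper and lower half-planes, $\mathbb D$ for the unit disc, and $\RR=\R\cup\{\infty\}$. For $a,w\in\C_+$ put
$$
\phi_a(w)=\frac{w-a}{w-\bar a},\qquad \delta(w,a)=|\phi_a(w)|,\qquad \gamma_a(x)=\frac{\im a}{\pi|x-a|^2}.
$$
Thus $\delta$ is the pseudo-hyperbolic distance and $\gamma_a$ is the Cauchy density with parameter $a$. A \emph{law} will mean an absolutely continuous probability measure on $\R$, and we use the same letter for its density. For a law $\mu$ and $z\in\C_-$, let
\begin{equation}\label{G}
G_\mu(z)=\int\frac{\mu(x)\,dx}{x-z}=-i\int_0^\infty e^{-itz}\widehat\mu(t)\,dt,\qquad S_\mu(z)=z+\frac1{G_\mu(z)},
\end{equation}
where $\widehat\mu(t)=\int e^{itx}\mu(x)\,dx$. We call $S_\mu$ the \emph{self-energy} of $\mu$; a function of this kind is also used in Boolean probability \cite{SpW}. By the Cauchy--Schwarz inequality, $-\im G_\mu(z)>|\im z|\,|G_\mu(z)|^2$. Hence $S_\mu$ maps $\C_-$ into $\C_+$. For $\mu=\gamma_a$ we have $S_\mu\equiv a$, and $\widehat\mu(t)=e^{ita}$ for $t>0$.

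Conversely, let $S$ be a holomorphic map of $\C_-$ into a compact subset of $\C_+$. Then $1/(S(z)-z)$ is bounded, maps $\C_-$ into itself, and is asymptotic to $-1/z$ at infinity. By Nevanlinna's representation and Stieltjes inversion, $S=S_\mu$ for a unique law $\mu$, and
\begin{equation}\label{dens}
\mu(x)=\gamma_{S(x-i0)}(x)\quad\text{for almost all }x.
\end{equation}

If $g(x)=(ax+b)/(cx+d)$ with $ad-bc=1$, then
\begin{equation}\label{alg}
\frac1{g(x)-g(z)}=\frac{(cz+d)^2}{x-z}+c(cz+d).
\end{equation}
Suppose that $g$ is real, that is, $g\in SL_2(\R)$, and denote the image of $\mu$ by $g\mu$. Integrating \eqref{alg} against $\mu$, and comparing with \eqref{alg} at $x=S_\mu(z)$, we get
\begin{equation}\label{cov}
S_{g\mu}(g(z))=g(S_\mu(z)).
\end{equation}
In particular $g\gamma_a=\gamma_{g(a)}$. It follows that if the $\xi_i$ in \eqref{T} are independent with laws $\gamma_{w_i}$, then \eqref{T} has the Cauchy law whose parameter is obtained by substituting $w_i$ for $\xi_i$. Thus $T_p\gamma_a=\gamma_{a+p}$.

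\bigskip
{\bf 2.3. Boundary values.} To study the point at infinity we use the function
\begin{equation}\label{Q}
Q_\mu(z)=(z-i)^2G_\mu(z)+(z-i)=-2i\int\frac{\mu(x)\,dx}{\omega(x)-\omega(z)},\qquad\omega(z)=\frac{z+i}{z-i}.
\end{equation}
Here $\omega$ maps $\C_-$ onto $\mathbb D$ and carries $\gamma_i(x)\,dx$ to the normalized arc length. Thus $Q_\mu$ is a Cauchy integral over the circle. If $\mu/\gamma_i\in L^2(\gamma_i\,dx)$, then $Q_\mu$ belongs to the Hardy space $H^2$ of the disc, and it depends continuously on $\mu/\gamma_i\in L^2(\gamma_i\,dx)$. In particular, $Q_\mu$ is then the Poisson integral of its boundary values. Since $\im G_\mu=-\pi\mu$ on the boundary,
\begin{equation}\label{Qdens}
\mu(x)/\gamma_i(x)=1-\im\big(\omega(x)Q_\mu(x)\big)\quad\text{for almost all }x.
\end{equation}
For real $g$, formula \eqref{alg} gives, with $\ell(z)=(a-ic)z+b-id$,
\begin{equation}\label{Qcov}
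Q_{g\mu}(g(z))=\frac{\ell(z)^2}{(z-i)^2}\,Q_\mu(z)-\frac{\ell(i)\ell(z)}{z-i}.
\end{equation}

\section{The Renormalization Map}

{\bf 3.1. The Volterra property.} In \cite{K}, the function $D^{-\alpha}v$ is replaced by $D^{-\alpha}v-(D^{-\alpha}v)(0)$. Its values on a ball around $0$ then depend only on the values of $v$ in that ball. The same cancellation occurs for $L$, because $\Pi_ju$ is constant on a ball $B$ whose rank is at most $j$. So if we subtract from the equation $(H-E)u=0$ its value at one point of $B$, the exterior of $B$ drops out. What remains says that $(H_B-E)u$ is constant on $B$. We solve this equation by induction on the rank.

Put $\Phi_{\{x\}}=V(x)-E$. For a ball $B$ of rank $r\ge1$ with children $B^1,\dots,B^q$, put
\begin{equation}\label{rec}
\Phi_B=p_r+\frac1{m_B},\qquad m_B=\frac1q\sum_{i=1}^q\frac1{\Phi_{B^i}}.
\end{equation}
These are rational functions of $E$. For fixed $E$ the variables $\Phi_{B^i}$ are independent, so $\Phi_B$ has the density $\varrho_{r,E}$.

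\begin{lem}\label{volt}
For fixed $E$, almost surely, $H_B-E$ is invertible and the solution of $(H_B-E)u=c$, where $c$ is a constant, has the mean value $c/\Phi_B$. Moreover, every eigenvalue of $H_B$ is a zero of $\Phi_A$ for some ball $A\subset B$.
\end{lem}

{\it Proof}. Both claims are clear in rank zero. In rank $r$, the operator $H_B$ is a rank one perturbation of $\bigoplus_iH_{B^i}$. By the induction hypothesis we have the identity of rational functions
$$
\det(H_B-E)=(1+p_rm_B)\prod_i\det(H_{B^i}-E).
$$
The first factor vanishes exactly when $\Phi_B=0$. This gives the invertibility and the last claim. If $\bar u$ is the mean value of $u$, then $(H_{B^i}-E)u=c-p_r\bar u$ on each child. Hence $\bar u=(c-p_r\bar u)m_B$, that is, $c=\Phi_B\bar u$. $\qquad\blacksquare$

\bigskip
{\bf 3.2. Holomorphic families of laws.} A family of laws $\mu_\zeta$, $\zeta\in\mathbb D$, will be called \emph{holomorphic} if $G_{\mu_\zeta}(z)$ is holomorphic on $\mathbb D\times\C_-$. It is equivalent to require this of $S_{\mu_\zeta}(z)$.

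\begin{lem}\label{hol}
If $\mu_\zeta$ is a holomorphic family and $p\in\R$, then $T_p\mu_\zeta$ is a holomorphic family.
\end{lem}

{\it Proof}. The map $T_p$ consists of three operations: take the image under $x\mapsto-1/x$, pass to the mean of $q$ independent copies, and take the image under $x\mapsto p-1/x$. The first and the last preserve holomorphy by \eqref{cov}.

Consider the mean. Continuity of $G_{\mu_\zeta}$ in $\zeta$ implies weak continuity of $\mu_\zeta$, so $\widehat\mu_\zeta(t)$ is continuous in $(\zeta,t)$. Let $\Gamma$ be the boundary of a triangle in $\mathbb D$. By \eqref{G} and Cauchy's theorem, the bounded continuous function $t\mapsto\oint_\Gamma\widehat\mu_\zeta(t)\,d\zeta$, $t>0$, has zero Laplace transform. Hence it vanishes. By Morera's theorem, $\widehat\mu_\zeta(t)$ is holomorphic in $\zeta$ for every $t>0$. The transform \eqref{G} of the mean is
$$
-i\int_0^\infty e^{-itz}\,\widehat\mu_\zeta(t/q)^q\,dt,
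$$
and this is holomorphic in $(\zeta,z)$. $\qquad\blacksquare$

\medskip
The next lemma is the comparison principle. Its bounds do not depend on the number of steps.

\begin{lem}\label{schwarz}
Let $T=T_{p_r}\cdots T_{p_{k+1}}$, where $r>k$.

\emph{(a)} If $\delta(S_\mu(z),a)\le\kappa$ for all $z\in\C_-$, where $0<\kappa<1$, then
$$
\delta\big(S_{T\mu}(z),\,a+\lambda_r-\lambda_k\big)\le\kappa\quad\text{for all }z\in\C_-.
$$

\emph{(b)} If $S_\mu$ is bounded, $\im S_\mu\ge\eta$, and $\|S_{\mu'}-S_\mu\|_\infty\le\varepsilon$, where $0<\varepsilon<\eta$, then
$$
\delta\big(S_{T\mu'}(z),S_{T\mu}(z)\big)\le\varepsilon/\eta\quad\text{for all }z\in\C_-.
$$
\end{lem}

{\it Proof}. Let $\mu_\zeta$ be a holomorphic family and fix $z$. By Lemma \ref{hol}, the function $\zeta\mapsto S_{T\mu_\zeta}(z)$ is a holomorphic map of $\mathbb D$ into $\C_+$. The Schwarz lemma gives
\begin{equation}\label{SP}
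\delta\big(S_{T\mu_\zeta}(z),S_{T\mu_0}(z)\big)\le|\zeta|.
\end{equation}
We apply this to the families with the self-energies
$$
\phi_a^{-1}\big(\zeta\kappa^{-1}\phi_a(S_\mu)\big)\qquad\text{and}\qquad S_\mu+\zeta\eta\varepsilon^{-1}(S_{\mu'}-S_\mu).
$$
For each $\zeta\in\mathbb D$ these functions take values in a compact subset of $\C_+$, so they do define laws. In the first family, $\mu_0=\gamma_a$ and $\mu_\kappa=\mu$, while $S_{T\gamma_a}\equiv a+\lambda_r-\lambda_k$. In the second, $\mu_0=\mu$ and $\mu_{\varepsilon/\eta}=\mu'$. Both claims now follow from \eqref{SP}. $\qquad\blacksquare$

\bigskip
{\bf 3.3. Regularity of the renormalized densities.} Lemma \ref{schwarz} does not apply directly to a Gaussian or uniform density, because its self-energy does not stay in a compact subset of $\C_+$. We show that finitely many renormalization steps remove this obstacle.

\begin{defin}
A family of laws $\mu_E$, $E\in\R$, is admissible if it is continuous in $E$ with values in $L^1(\R)$, and $\mu_E\le C\gamma_i$ locally uniformly in $E$. It is regular on an open set $U\subset\RR$ if, in addition, the boundary values $Q_{\mu_E}(x)$ are given on $U$ by a continuous function of $(E,x)\in\R\times U$.
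\end{defin}

For an admissible family, $\mu_E\in L^2(dx)$ and $Q_{\mu_E}\in L^2(\gamma_i\,dx)$ depend continuously on $E$. If the family is regular on $U$, then by \eqref{Qdens} the ratio $\mu_E/\gamma_i$ is jointly continuous on $\R\times U$. We always use this version of the density. By \eqref{Qcov}, a real fractional linear map $g$ takes admissible families to admissible ones, and families regular on $U$ to families regular on $g(U)$.

\begin{lem}\label{conv}
The convolution of two admissible families is admissible and regular on $\R$. If both are regular near $\infty$, the convolution is regular on $\RR$.
\end{lem}

{\it Proof}. Denote the families by $\mu_1,\mu_2$, their transforms by $G_j,Q_j$, and the transforms of the convolution by $G,Q$. Admissibility follows from $\gamma_i*\gamma_i=\gamma_{2i}\le2\gamma_i$. By Plancherel's theorem, $\widehat\mu_1\widehat\mu_2$ is continuous in $E$ with values in $L^1$. Now \eqref{G} gives regularity on $\R$.

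Since $G_1\in H^2(\C_-)$ and $\mu_2\in L^2$, for real $x$ we have $G(x)=\int G_1(u)\mu_2(x-u)\,du$. Substitute $G_1(u)=-(u-i)^{-1}+(u-i)^{-2}Q_1(u)$. The first term contributes $G_2(x-i)$, which we express through $Q_2$ in the same way. The result is
\begin{equation}\label{sum}
Q(x)=-i\,\frac{x-i}{x-2i}+\frac{(x-i)^2}{(x-2i)^2}\,Q_2(x-i)+\int\frac{(x-i)^2}{(u-i)^2}\,Q_1(u)\mu_2(x-u)\,du .
\end{equation}
It suffices to show that the right side has a limit as $|x|\to\infty$ and $E\to E_0$ simultaneously. All limiting values below are taken at $E_0$.

The first term tends to $-i$. The value $Q_2(x-i)$ is a Poisson integral of a function that is jointly continuous near $\infty$ and bounded in $L^1$ on compact sets. So the second term tends to $Q_2(\infty)$.

In the integral, consider first the region $|u|\le|x|/2$. There $(x-i)^2\mu_2(x-u)$ is bounded, and it tends pointwise to $A=\lim_{|y|\to\infty}y^2\mu_2(y)$. The factor $(u-i)^{-2}Q_1(u)$ converges in $L^1(du)$. Hence this part tends to $A\int(u-i)^{-2}Q_1(u)\,du$.

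In the region $|u|>|x|/2$, the function $Q_1(u)$ tends uniformly to $Q_1(\infty)$. The factor $(x-i)^2/(u-i)^2$ is bounded, and it tends to 1 when $x-u$ is fixed. Since $\mu_2$ converges in $L^1$, this part tends to $Q_1(\infty)$. $\qquad\blacksquare$

\begin{lem}\label{reg}
\emph{(a)} The family $\varrho_{r,E}$ is admissible for $r\ge0$, regular near $0$ for $r\ge1$, and regular on $\RR$ for $r\ge2$.

\emph{(b)} If $\varrho_{r,E}>0$ almost everywhere near $0$ for some $r\ge0$ and some $E$, then $\varrho_{r+2,E}/\gamma_i$ is strictly positive on $\RR$.
\end{lem}

{\it Proof}. Let $\Phi_r$ have the density $\varrho_{r,E}$, and put $X_r=-1/\Phi_r$. Let $Y_{r+1}$ be the mean of $q$ independent copies of $X_r$, so that we may take $\Phi_{r+1}=p_{r+1}-1/Y_{r+1}$.

(a) The family $\varrho(\cdot+E)$ is admissible by \eqref{tail} and the continuity of translations in $L^1$. By Lemma \ref{conv}, all the later families are admissible, and the law of $Y_r$ is regular on $\R$ for $r\ge1$. Hence the law of $\Phi_r$ is regular outside the point $p_r$. As $p_r\ne0$, it is regular near $0$, and the law of $X_r$ is regular near $\infty$. By Lemma \ref{conv} again, the laws of $Y_{r+1}$ and $\Phi_{r+1}$ are regular on $\RR$.

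(b) The density of $X_r$ is positive almost everywhere outside a bounded interval. The convolution of two such densities is positive everywhere, so $Y_{r+1}$ has a positive continuous density on $\R$. The point $X_{r+1}=\infty$ corresponds to the finite point $Y_{r+1}=1/p_{r+2-1}$. Therefore the density $f$ of $X_{r+1}$ satisfies $x^2f(x)\to A>0$ as $|x|\to\infty$.

As before, the density of $Y_{r+2}$ is positive on $\R$. By Fatou's lemma, $\liminf_{|x|\to\infty}x^2(f*f')(x)\ge A$ for every law $f'$. So the ratio of the density of $Y_{r+2}$ to $\gamma_i$ is positive at $\infty$ as well. Real fractional linear maps preserve positivity of this ratio on $\RR$. $\qquad\blacksquare$

\section{Renormalized Densities and the Spectrum}

{\bf 4.1. Convergence to a Cauchy law.} By Lemma \ref{reg}(a), the set
$$
\EE=\{E\in\R:\ \varrho_{r,E}(0)>0\text{ for some }r\ge1\}
$$
is well defined and open. It is described in spectral terms in Section 4.3.

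\begin{teo}\label{main}
There is a continuous function $a:\EE\to\C_+$ such that, for every compact set $I\subset\EE$,
\begin{equation}\label{lim}
\lim_{r\to\infty}\ \sup_{E\in I}\ \sup_{v\in\R}\left|\frac{\varrho_{r,E}(v)}{\gamma_{a(E)}(v)}-1\right|=0 .
\end{equation}
In particular,
\begin{equation}\label{bd}
\sup_{r\ge0}\ \sup_{E\in I}\|\varrho_{r,E}\|_\infty<\infty .
\end{equation}
\end{teo}

Note that \eqref{lim} cannot hold at any $E\notin\EE$, since there $\varrho_{r,E}(0)=0$ for all $r\ge1$.

\medskip
{\it Proof}. The assertion is local in $E$. By Lemma \ref{reg}, we may assume that $I$ is a compact interval and that $\varrho_{k,E}\ge c\gamma_i$ for all $E\in I$, with some $k\ge2$ and $c>0$. Write $G_{r,E}$, $Q_{r,E}$, $S_{r,E}$ for the transforms of $\varrho_{r,E}$. Let $\overline{\C}_-$ denote the closed lower half-plane together with $\infty$.

We first check that Lemma \ref{schwarz} applies at the step $k$. The function $Q_{k,E}$ is the Poisson integral of jointly continuous boundary values, so it is continuous on $I\times\overline{\C}_-$. By \eqref{Q},
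$$
S_{k,E}(z)=i+\frac{Q_{k,E}(z)}{(z-i)G_{k,E}(z)},\qquad (z-i)G_{k,E}(z)=\frac{Q_{k,E}(z)}{z-i}-1 .
$$
The denominator is continuous on $I\times\overline{\C}_-$. It equals $-1$ at infinity. It does not vanish elsewhere, because $\im G_{k,E}<0$ both in $\C_-$ and on $\R$. Hence $S_{k,E}(z)$ is continuous on $I\times\overline{\C}_-$. For real $x$,
$$
\im S_{k,E}(x)=\frac{\varrho_{k,E}(x)/\gamma_i(x)}{|(x-i)G_{k,E}(x)|^2}\ge\eta,
$$
with $\eta>0$ independent of $x$ and $E$. By the minimum principle, the same bound holds in $\C_-$.

Thus $\delta(S_{k,E}(z),i)\le\kappa$ for some $\kappa<1$. The sequence $\lambda_r$ is bounded. By Lemma \ref{schwarz}(a), all the values $S_{r,E}(z)$ with $r\ge k$, $E\in I$, $z\in\C_-$ lie in one compact set $M\subset\C_+$. Together with \eqref{dens}, this proves \eqref{bd} for $r\ge k$. For $r<k$ the bound follows from admissibility.

To prove convergence, fix $E$ and write $\mu=\varrho_{k,E}$. We approximate $\mu$ by mixtures of Cauchy laws. For $0<t<1$ let
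$$
h_t=\phi_i^{-1}\circ(t\phi_i),\qquad \mu^t=\int\gamma_{h_t(x)}\,\mu(x)\,dx .
$$
The fractional linear map $h_t$ sends $\RR$ onto the circle $\delta(w,i)=t$, and $h_t^{-1}$ maps $\C_-$ into itself. We have $G_{\mu^t}(z)=\int(h_t(x)-z)^{-1}\mu(x)\,dx$. The identity \eqref{alg} holds for complex coefficients too, so $S_{\mu^t}=h_t\circ S_\mu\circ h_t^{-1}$. Since $S_\mu$ is continuous on $\overline{\C}_-$,
\begin{equation}\label{appr}
\|S_{\mu^t}-S_\mu\|_\infty\to0\quad\text{as }t\to1.
\end{equation}

Fix $t$. By the last paragraph of Section 2.2,
$$
\mu_r^t:=T_{p_r}\cdots T_{p_{k+1}}\mu^t=\Ex\,\gamma_{W_r}.
$$
Here $W_k$ is the image under $h_t$ of a random variable with the law $\mu$, and the complex random variable $W_r$ is obtained by applying \eqref{T}, with $p=p_r$, to independent copies of $W_{r-1}$. Pseudo-hyperbolic discs are convex, and $w\mapsto-1/w$ is an isometry. Therefore $\delta(W_r,i+\lambda_r-\lambda_k)\le t$, and all the $W_r$ lie in one compact subset of $\C_+$.

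Consequently, $1/W_r$ differs by at most $C|p_r|$ from the mean of $q$ independent copies of $1/W_{r-1}$. It follows that $\Ex(1/W_r)$ converges, and that the standard deviations $s_r$ of $1/W_r$ satisfy
$$
s_r\le q^{-1/2}s_{r-1}+C|p_r|.
$$
Hence $s_r\to0$, and $\Ex|W_r-a_t|\to0$ for some constant $a_t\in\C_+$. Next,
$$
S_{\mu_r^t}(z)-a_t=\frac{\Ex\,[(W_r-a_t)Z_r]}{\Ex\,Z_r},\qquad Z_r=\frac{a_t-z}{W_r-z},
$$
and $|Z_r-1|\le C|W_r-a_t|$ uniformly in $z\in\C_-$. So $S_{\mu_r^t}\to a_t$ uniformly on $\C_-$.

By Lemma \ref{schwarz}(b) and \eqref{appr},
$$
\limsup_{r\to\infty}\ \sup_{z\in\C_-}\delta\big(S_{r,E}(z),a_t\big)\le\eta^{-1}\|S_{\mu^t}-S_\mu\|_\infty\to0\quad\text{as }t\to1.
$$
As $S_{r,E}$ takes values in $M$, it converges uniformly to a constant $a(E)\in M$. Lemma \ref{schwarz}(b) also shows that the maps $E\mapsto S_{r,E}$, $r\ge k$, are equicontinuous on $I$ in the supremum norm. Hence the convergence is uniform in $E\in I$, and $a(E)$ is continuous.

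Finally, $\gamma_w(v)/\gamma_a(v)\to1$ as $|w-a|\to0$, uniformly in $v\in\R$ and $a,w\in M$. So \eqref{lim} follows from \eqref{dens}. $\qquad\blacksquare$

\bigskip
{\bf 4.2. The density of states.} The Volterra property also shows that, for a solution with a source at the origin, the exterior of a ball acts through a single number. With \eqref{bd}, this leads to a convergent continued fraction.

\begin{teo}\label{dos}
On $\EE$, the measure $\nu$ has a continuous and strictly positive density $n(E)$.
\end{teo}

{\it Proof}. For $j\ge1$, let $R_j=R_j(E)$ be the sum of $1/\Phi_A$ over the children $A$ of $B_j$ other than $B_{j-1}$. The $R_j$ and $V(0)$ are independent. Put
$$
\psi_j(w)=\frac{p_j+w}{q+(p_j+w)R_j},\qquad w_{j,N}=\psi_{j+1}\circ\dots\circ\psi_N(0),\qquad w_{N,N}=0.
$$
Let $u=(H_{B_N}-E)^{-1}\delta_0$, and let $\bar u_j$ be the mean of $u$ over $B_j$. We claim that
$$
(H_{B_j}-E)u=\delta_0-w_{j,N}\bar u_j\quad\text{on }B_j.
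$$
This is true for $j=N$. If it holds for $j$, then on each child $A$ of $B_j$ we have $(H_A-E)u=\delta_0+c$, with $c=-(p_j+w_{j,N})\bar u_j$. Lemma \ref{volt} gives $q\bar u_j=\bar u_{j-1}+cR_j$. Hence $c=-\psi_j(w_{j,N})\bar u_{j-1}$, which is the claim for $j-1$.

Taking $j=0$, we obtain $u(0)=1/(V(0)-F(E))$, where the rational function $F(E)=E-w_{0,N}(E)$ does not depend on $V(0)$. So the spectral measure of $H_{B_N}$ at $\delta_0$ has the mass $1/F'(E)$ at each root of $F(E)=V(0)$. Integrating over $V(0)$ and changing variables, we see that the expectation of this measure has the density
$$
n_N(E)=\Ex\,\varrho\big(E-w_{0,N}(E)\big).
$$
The measures $n_N(E)\,dE$ converge weakly to $\nu$.

Let $E$ vary in a compact interval $I\subset\EE$. By \eqref{bd}, $\Pb(|R_j|>y)\le C/y$, uniformly in $j$ and $E$. The numbers $\theta_j=\sum_{l\ge j}(3/4)^{l-j}|p_l|$ are summable. Hence the event
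$$
\Omega_k=\{\theta_j|R_j|\le1/4\text{ for all }j>k\}
$$
has a probability tending to 1 as $k\to\infty$, uniformly in $E$. On $\Omega_k$, each $\psi_j$ with $j>k$ maps $\{|w|\le\frac34\theta_{j+1}\}$ into $\{|w|\le\frac34\theta_j\}$, with a Lipschitz constant at most $q/(q-\frac14)^2<\frac34$.

The first $k$ maps $\psi_j$ are uniformly Lipschitz on the circle $\RR$ as long as $R_1,\dots,R_k$ stay bounded. Therefore $w_{j,N}$ converges as $N\to\infty$ to a limit $w_j\in\RR$. The convergence holds almost surely for each $E$, and in probability uniformly in $E$. The limit depends only on the $R_l$ with $l>j$, and $w_{j-1}=\psi_j(w_j)$.

Given $w_{j+1}$, the variable $w_j$ either equals $0$ or has a density. Hence $w_j\notin\{-p_j,\infty\}$ almost surely for $j\ge1$.

Now let $E_N\to E$ in $I$. By admissibility, the law of each $R_j$ is continuous in $E$ in total variation. Together with the uniform convergence above, this gives $w_{1,N}(E_N)\to w_1(E)$ in distribution. We have
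$$
\frac1{w_{0,N}}=R_1+\frac q{p_1+w_{1,N}},
$$
where the summands are independent and the density of the first converges in $L^1$. Hence the law of $w_{0,N}(E_N)$ converges in total variation to the law of $w_0(E)$, which has a density. Since $\varrho$ is bounded,
$$
n_N(E_N)\to n(E):=\Ex\,\varrho\big(E-w_0(E)\big).
$$
As the sequence $E_N$ was arbitrary, $n_N\to n$ uniformly on $I$ and $n$ is continuous. Thus $n$ is the density of $\nu$ on $I$.

For large $j$ the density of $R_j$ is positive, by Theorem \ref{main}. So the law of $w_{j-1}$ is equivalent to Lebesgue measure. The variable $w_0$ is the image of $w_{j-1}$ under an independent invertible fractional linear map, and its law has the same property. Hence $n(E)>0$. $\qquad\blacksquare$

\bigskip
{\bf 4.3. The set of energies.} We now compare $\EE$ with the spectrum.

\begin{teo}\label{spec}
\emph{(a)} Almost surely, $\sigma(H)$ is the closure of $\EE$.

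\emph{(b)} If $\varrho>0$ almost everywhere on an open interval $J$, then $\sigma(L)+J\subset\EE$. In particular, $\EE=\R$ if $J=\R$.

\emph{(c)} If, in addition, $J$ is bounded and $\varrho=0$ outside $J$, then almost surely $\sigma(H)=\sigma(L)+\overline J$, and $\sigma(H)\setminus\EE$ is finite.
\end{teo}

{\it Proof}. (a) By Theorem \ref{dos}, an open interval meeting $\EE$ meets $\sigma(H)$ with positive probability. This event is invariant under the translations of $\mathbb X$, so it has probability one. Using intervals with rational endpoints, we get $\overline\EE\subset\sigma(H)$.

Conversely, let $I$ be a bounded open interval whose closure is disjoint from $\EE$. Let $B$ have rank $r\ge1$. By Lemma \ref{reg}(a), $\Pb(|\Phi_B(E)|<\varepsilon)=o(\varepsilon)$ uniformly in $E\in I$. Thus
$$
\Ex\,\varepsilon^{-1}\mes\{E\in I:\ |\Phi_B(E)|<\varepsilon\}\to0\quad\text{as }\varepsilon\to0.
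$$
If the rational function $\Phi_B$ has a zero in $I$, the quantity under the expectation has a positive lower limit. By Fatou's lemma, $\Phi_B$ almost surely has no zeros in $I$.

The same is true in rank zero. Otherwise, with positive probability, $V$ would take two different values in $I$ on a ball $B$ of rank one. Between two consecutive poles in $I$ the function $m_B$ takes the value $-1/p_1$, and this would give a zero of $\Phi_B$.

By Lemma \ref{volt}, almost surely no $H_B$ has an eigenvalue in $I$. The norm approximation in Section 2.1 now gives $\sigma(H)\cap I=\emptyset$.

(b) Since $J$ is open, every $E\in\sigma(L)+J$ has the form $\lambda_r+v$ with $v\in J$. Put $t_j=\lambda_j-\lambda_r$, and let $k$ be the first index with $t_k=0$. The density $\varrho_{0,E}$ is positive almost everywhere near $t_0$. If $\varrho_{j,E}$ is positive almost everywhere near $t_j\ne0$, then by \eqref{T} the same is true of $\varrho_{j+1,E}$ near $t_j+p_{j+1}=t_{j+1}$. So $\varrho_{k,E}$ is positive almost everywhere near $0$. By Lemma \ref{reg}(b), $E\in\EE$.

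(c) If $v_0$ is the midpoint of $J$, then $\|H-L-v_0\|\le|J|/2$. Hence $\sigma(H)\subset\sigma(L)+\overline J$. The opposite inclusion follows from (a) and (b). The set $\sigma(L)+J$ has finitely many components, and only their endpoints can belong to $\sigma(H)\setminus\EE$. $\qquad\blacksquare$

\medskip
Band edges do have to be excluded from the conjecture.

\begin{exam}
Let all $p_r$ be positive, and let $\varrho$ be uniform on $(0,b)$. Then $0\in\sigma(H)$ and $\|\varrho_{r,0}\|_\infty\ge cq^{r/2}$ for some $c>0$. So for $q=2$ and $\alpha\le1/2$, the bound \eqref{conj} fails at $E=0$.
\end{exam}

{\it Proof}. We have $0\in\sigma(H)$ by Theorem \ref{spec}(c). At $E=0$, the recursion \eqref{rec} gives $p_1\le\Phi_B\le b+\sum_jp_j$ for all balls of rank $r\ge1$. Moreover, $1/\Phi_B=m_B/(1+p_rm_B)$ is a 1-Lipschitz function of $m_B>0$. Hence for $r\ge2$,
$$
\Var(1/\Phi_B)\le\Var m_B=q^{-1}\Var(1/\Phi_{B^1}).
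$$
It follows that $\Var\Phi_B\le Cq^{-r}$, and Chebyshev's inequality gives the claim. $\qquad\blacksquare$

\bigskip
{\bf 4.4. Dynamical localization and level statistics.} Let $q=2$ and $|p_r|\le C2^{-\alpha r}$ with $\alpha>0$. Let $H^{(N)}$ be the compression of $H$ to $\ell^2(B_N)$, and let $d(x,y)$ be the least rank of a ball containing $x$ and $y$. We quote two results of \cite{SW1}, both proved under \eqref{tail}.

First (\cite{SW1}, Theorem 2.1), if \eqref{conj} holds on a bounded interval $I$, then for some $s>0$,
\begin{equation}\label{EC}
\sup_N\ \sup_x\ \sum_y2^{s\,d(x,y)}\,\Ex\sup_h\big|\langle\delta_y,h(H^{(N)})\delta_x\rangle\big|<\infty .
\end{equation}
The inner supremum is over continuous functions $h$ supported in $I$ with $|h|\le1$.

Second (\cite{SW1}, Theorem 2.4), suppose that \eqref{conj} holds near $E$ and that $E$ is a Lebesgue point of the density of states. Then the point process
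\begin{equation}\label{PP}
\{2^N(\lambda-E):\ \lambda\in\sigma(H^{(N)})\}
\end{equation}
converges in distribution to a Poisson process whose intensity is the density of states at $E$. The first result of this type, for $\alpha>2$, is due to Kritchevski \cite{Kr2}.

By Theorem \ref{main}, the bound \eqref{conj} holds with $\varepsilon=\alpha$ on compact subsets of $\EE$. By Theorem \ref{dos}, every point of $\EE$ is a Lebesgue point. This proves the following.

\begin{cor}
For every $\alpha>0$ and every density satisfying \eqref{tail}, the bound \eqref{EC} holds on each compact interval in $\EE$. For each $E\in\EE$, the process \eqref{PP} converges to a Poisson process of intensity $n(E)>0$.
\end{cor}

For Gaussian disorder of any strength we have $\EE=\R$. So there is no exceptional energy in any spectral dimension, including the range $2/\alpha\ge4$ left open in \cite{SW1}.

\bigskip
{\bf 4.5. Generalizations.} The bound \eqref{bd} does not require summability of the couplings. The proofs of Lemmas \ref{hol}--\ref{reg} do not use it. The discs in Lemma \ref{schwarz}(a) are only translated parallel to the real axis, and by \eqref{dens} a density is at most $1/(\pi\inf\im S)$. Hence \eqref{bd} holds on compact subsets of $\EE$ for an arbitrary sequence of nonzero real numbers $p_r$.

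The assumption \eqref{tail} enters through the admissibility of $\varrho(\cdot+E)$. We make no claim for heavier tails or for singular distributions.

\end{document}
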